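\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L_{\rm loc}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tv}{\tilde v}
\newcommand{\tR}{\tilde R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Surface waves across long random patches of a lattice boundary:\\ uniform diffusion limit and algebraic transmission}
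\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a surface wave on a square lattice half-plane that meets a patch of $L$ boundary masses with independent, bounded random perturbations of size $\sigma$. Garnier and Sharma found the limiting moments of its reflectance and transmittance as $\sigma\to0$ with $\sigma^2L$ fixed. We show that all joint moments are within $O(\sigma)$ of their limits, uniformly in $L$. We then show that the exponential decay of the transmittance in that limit does not persist in the lattice. Up to a vanishing relative error, the mean transmittance is the sum of the diffusion prediction and a term $C_*L^{-3}$, where $C_*$ is explicit and does not depend on $\sigma$. The second term dominates beyond a length of order $\sigma^{-2}|\ln\sigma|$. These statements hold away from isolated frequencies and for $L$ up to a stretched exponential of $1/\sigma$. If the perturbations have a bounded density, the first holds for every $L$, and at fixed small $\sigma$ the transmission coefficient multiplied by $L^{3/2}$ converges in law, up to a phase, to a nonzero limit.
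\end{abstract}

\section{Introduction}

A wave guided by an imperfect surface is attenuated in two ways. It is scattered back along the surface, which leads to localization, and it is scattered into the bulk. For weak disorder, coupled-mode theory describes these effects by a diffusion limit in which the radiating modes act as an absorption \cite{KP,FGPS,Gomez,BG}. Gomez \cite{Gomez} established such a limit for an open acoustic waveguide, under the forward scattering approximation and with a narrow band of the continuous spectrum removed. He deduced that the limiting guided power decays exponentially.

Garnier and Sharma \cite{GS} treated backscattering and radiation together, in the discrete Gurtin--Murdoch model of \cite{ES}. The boundary masses are perturbed on $L$ sites by independent centred variables of variance $\sigma^2$. Their main result \cite[\S4]{GS} concerns the limit $\sigma\to0$ with $L/\Lloc$ fixed, where $\Lloc$ is proportional to $\sigma^{-2}$. It states that the moments of the reflectance $|R|^2$ and transmittance $|T|^2$ converge to the solutions of explicit linear systems. No rate is given, and strong scattering is reached by letting $L/\Lloc\to\infty$ after $\sigma\to0$. We know of no stronger result for this problem.

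Two other lines of work are related. For a random potential on the whole boundary of a lattice half-space, the spectrum was studied in \cite{JM,JL}; those papers concern its type rather than transmission through a patch. In optics it is known that on a flat lossy metal an algebraically decaying lateral wave eventually overtakes the damped surface wave \cite{Nik}. Simulations of particle chains show a radiative component that is little affected by disorder \cite{MS}.

Here we follow the exact lattice problem far beyond the scale $\Lloc$. Theorem~\ref{thm1} gives the diffusion limit for all joint moments with an error $O(\sigma)$ that is uniform in $L$. Theorem~\ref{thm2} gives the mean transmittance to relative accuracy:
\[
\E|T_L|^2\sim \cT(L/\Lloc)+\frac{C_*}{(L+\Lloc)^3}.
\]
The first term is the exponentially decaying prediction of \cite{GS}. The second comes from waves that leave the surface near the entrance of the patch, travel at grazing angle through the bulk, and return near the exit. The formula determines where the diffusion approximation stops being accurate. Theorem~\ref{thm3} shows that at fixed $\sigma$ the transmittance is of order $L^{-3}$ as $L\to\infty$.

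The proofs replace the modal expansion by an exact recursion that adds one mass at a time, in the spirit of invariant imbedding \cite{BW}. The recursion is adapted to the disorder, so martingale estimates control the whole continuous spectrum. The averaging step uses the corrector method and the jump process representation of \cite{FGPS}, as in \cite{GS}. For $L\to\infty$ we use the fractional moment method \cite{AM}, with a finite-volume criterion and a resampling argument modelled on \cite{ASFH,AENSS}.

The model and its Green's function are described in \S\ref{sec2}, and the exact recursion in \S\ref{sec3}. The results are stated in \S\ref{sec4} and proved in \S\ref{sec5} and \S\ref{sec6}. Two appendices contain auxiliary estimates.

\medskip\noindent\textbf{Notation.}
Intervals of sites are intervals of integers. We write $\jp{x}=1+|x|$, $\hat f(\xi)=\sum_xf_xe^{-i\xi x}$ and $\|X\|=(\E|X|^2)^{1/2}$. The constants $c,C$, and those in $O(\cdot)$, may depend on the lattice parameters, the frequency and the law of the normalized perturbation. They do not depend on $\sigma$ or on any length.

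\section{Lattice model and boundary Green's function}\label{sec2}

\subsection{Equations of motion and surface wave}
At frequency $\omega$ the out-of-plane displacement $\mathsf u_{x,\mathsf y}$, with $x\in\mathbb Z$ and $\mathsf y\le0$, satisfies
\begin{align}
\mathsf u_{x+1,\mathsf y}+\mathsf u_{x-1,\mathsf y}+\mathsf u_{x,\mathsf y+1}+\mathsf u_{x,\mathsf y-1}+(\omega^2-4)\mathsf u_{x,\mathsf y}&=0,\qquad \mathsf y<0,\label{bulk}\\
\alpha_s(\mathsf u_{x+1,0}+\mathsf u_{x-1,0}-2\mathsf u_{x,0})+\mathsf u_{x,-1}-\mathsf u_{x,0}+m_s(1+\mu_x)\omega^2\mathsf u_{x,0}&=0.\label{surf}
\end{align}
The real numbers $\mu_x$ are the relative mass perturbations. We assume $0<\alpha_s<m_s$ and $0<\omega<2$.

Put $\gamma(\xi)=2-2\cos\xi$, and define the bulk wavenumber $k_b\in(0,\pi)$ by $\gamma(k_b)=\omega^2$. The field $e^{i\xi x}\lambda^{-\mathsf y}$ solves \eqref{bulk} when $\lambda+\lambda^{-1}=2+\gamma(\xi)-\omega^2$. The outgoing root $\lambda(\xi)$ lies in $(0,1]$ for $k_b\le|\xi|\le\pi$, and on the upper unit half-circle for $|\xi|<k_b$. The unperturbed equation \eqref{surf} then has the symbol
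\[
K(\xi)=\lambda(\xi)+m_s\omega^2-1-\alpha_s\gamma(\xi).
\]
On $[k_b,\pi]$ this function is real and decreases from $K(k_b)=(m_s-\alpha_s)\omega^2>0$. We assume $K(\pi)<0$, which means that $\omega$ lies in the surface wave band. The surface wavenumber $k\in(k_b,\pi)$ is the unique zero of $K$ in that interval, and we set $\nu=-1/K'(k)>0$. In the notation of \cite{GS}, $\nu=\rho(\gamma_0)/(2\sin k)$.

\subsection{Surface and continuum parts of the Green's function}
The outgoing Green's function on the boundary \cite[\S3]{GS}, divided by $\nu$, is
\begin{equation}\label{G0}
G^0(x,y)=\frac1{2\pi\nu}\int_{-\pi}^{\pi}\frac{e^{i\xi(x-y)}}{K(\xi)+i0}\,d\xi=-ie^{ik|x-y|}+g(x-y),
\end{equation}
where $g$ is even and
\[
\hat g(\xi)=\frac1{\nu K(\xi)}-\frac{2\sin k}{\gamma(k)-\gamma(\xi)}.
\]
The poles at $\pm k$ cancel in $\hat g$. We have $-\Im\hat g=\Im\lambda/(\nu|K|^2)$, which is positive on $(-k_b,k_b)$ and zero elsewhere. The radiative parameter, called $\tilde\Lambda$ in \cite{GS}, is
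\begin{equation}\label{Lambda}
\Lambda=-2\Im g(0)=\frac1{\pi\nu}\int_{-k_b}^{k_b}\frac{\Im\lambda(\xi)}{|K(\xi)|^2}\,d\xi>0 .
\end{equation}

\begin{lemma}\label{lemg}
As $x\to+\infty$,
\[
g(x)=c_*e^{ik_bx}x^{-3/2}+O(x^{-5/2}),\qquad c_*=-\frac{e^{-i\pi/4}}{\nu(m_s-\alpha_s)^2\omega^4}\sqrt{\frac{\sin k_b}{2\pi}} .
\]
\end{lemma}

\begin{proof}
The function $\hat g$ is analytic except at $\pm k_b$. With $\zeta=\gamma(\xi)-\omega^2$ we have $\lambda=1+\zeta/2-(\zeta-i0)^{1/2}(1+\zeta/4)^{1/2}$. Hence near $k_b$,
\[
\hat g(\xi)=g_1(\xi)+g_2(\xi)(\xi-k_b-i0)^{1/2},\qquad g_2(k_b)=\frac{\sqrt{2\sin k_b}}{\nu K(k_b)^2},
\]
with $g_1,g_2$ analytic. The inverse Fourier transform of $(\xi-i0)^{n+1/2}$ vanishes for $x<0$ and is a multiple of $x^{-n-3/2}$ for $x>0$. For $n=0$ the factor is $-e^{-i\pi/4}/(2\sqrt\pi)$ \cite{Light}. Expand $g_2$ so that the remainder is $C^3$, and localize with a smooth cutoff. This gives the stated terms. The singularity at $-k_b$ is the mirror image, and it contributes $O(x^{-3})$ as $x\to+\infty$.
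\end{proof}

\section{Exact solution for a finite patch}\label{sec3}

\subsection{Reflection, transmission and energy balance}
Put $v_x=\nu m_s\omega^2\mu_x$ and $e_\pm(x)=e^{\pm ikx}$. Suppose that only the sites of a finite set $J$ are perturbed. The total boundary field $u=u^J[b]$ produced by an incident field $b$ solves
\begin{equation}\label{LS}
u(x)=b(x)-\sum_{y\in J}G^0(x,y)v_yu(y),\qquad x\in\mathbb Z .
\end{equation}
For $f\ne0$ supported in $J$,
\begin{equation}\label{diss}
-\Im\sum_{x,y}\bar f_xG^0(x,y)f_y=\frac{|\hat f(k)|^2+|\hat f(-k)|^2}2-\frac1{2\pi}\int\Im\hat g\,|\hat f|^2>0 .
\end{equation}
If $b=0$, the left side vanishes for $f=v1_Ju$, so $u=0$. Thus \eqref{LS} has a unique solution.

The perturbed Green's function $G^J(\cdot,y)=u^J[G^0(\cdot,y)]$ is symmetric, and
\begin{equation}\label{uG}
u^J[b](x)=b(x)-\sum_{y\in J}G^J(x,y)v_yb(y).
\end{equation}
The bilinear form $\cB^J(b,b')=\sum_{x\in J}b(x)v_xu^J[b'](x)$ is therefore symmetric. When $J=[1,n]$ we use the superscript $n$.

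For the patch $[1,L]$, the reflection and transmission coefficients of \cite{GS} and the reflection coefficient from the right are
\[
R_L=i\cB^L(e_+,e_+),\qquad T_L=1+i\cB^L(e_-,e_+),\qquad \tR_L=i\cB^L(e_-,e_-).
\]
Take $f=v1_{[1,L]}u^L[e_+]$ in \eqref{diss} and use that $\sum_x\bar f_xu^L[e_+](x)$ is real. This gives the energy balance of \cite{GS},
\[
|R_L|^2+|T_L|^2+\mathcal D_L=1,\qquad \mathcal D_L=-\frac1\pi\int\Im\hat g\,|\hat f|^2\ge0,
\]
where $\mathcal D_L$ is the radiative loss. Reversing the patch exchanges $|R_L|$ and $|\tR_L|$ and preserves $T_L$. In particular $|R_L|,|\tR_L|,|T_L|\le1$.

\subsection{Adding one mass at a time}
Define
\[
\psi_j[b]=u^{j-1}[b](j),\qquad \tv_j=\frac{v_j}{1+v_jG^{j-1}(j,j)} .
\]
The denominator is nonzero because \eqref{LS} is uniquely solvable. The number $\psi_j[b]$ depends only on $v_1,\dots,v_{j-1}$ and on the restriction of $b$ to $[1,j]$. The rank-one resolvent formula gives
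\begin{equation}\label{rank1}
u^j[b]=u^{j-1}[b]-\tv_j\psi_j[b]\,G^{j-1}(\cdot,j),\qquad
\cB^j(b,b')=\cB^{j-1}(b,b')+\tv_j\psi_j[b]\psi_j[b'] .
\end{equation}
Summing the first identity, we obtain
\begin{equation}\label{volt}
\psi_j[b]=b(j)-\sum_{l<j}\tv_l\psi_l[b]\,G^{l-1}(l,j).
\end{equation}
For $x\ge j$, the decomposition \eqref{G0} yields
\begin{equation}\label{split}
G^{j-1}(j,x)=-ie^{ikx}\chi_j+c_j(x),\qquad \chi_j=\psi_j[e_-],\qquad c_j(x)=\psi_j[g(x-\cdot)].
\end{equation}
This leads us to the following linear system for $j\ge x_0$, with data $a_{x_0-1}$ and $(b_j)$:
\begin{equation}\label{sys}
\psi_j=b_j+e^{ikj}a_{j-1}-d_j,\qquad d_j=\sum_{x_0\le l<j}\tv_l\psi_lc_l(j),\qquad a_j=a_{j-1}+i\tv_j\chi_j\psi_j .
\end{equation}
By \eqref{rank1}--\eqref{split} it includes three cases.
\begin{itemize}
\item[(a)] If $x_0=1$ and $a_0=0$, then $\psi_j=\psi_j[b]$ and $a_j=i\cB^j(e_-,b)$. For $b=e_-$ this gives $\psi_j=\chi_j$ and $a_j=\tR_j$.
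\item[(b)] If $x_0=1$, $a_0=1$ and $b=0$, then $\psi_j=\psi_j[e_+]$ and $a_j=T_j$.
\item[(c)] If $x_0=x$, $a_{x-1}=-i\chi_x$ and $b_j=c_x(j)$, then $\psi_j=G^{j-1}(j,x)$.
\end{itemize}
We also use the notation
\[
P_j=e^{ikj}\chi_j,\qquad r_j=e^{2ikj}\tR_{j-1},\qquad \varrho_j=|\tR_j|^2,\qquad \pi_j=1+i\tv_jP_j .
\]
With $\beta_j=b_j-d_j$, the last equation of \eqref{sys} becomes
\begin{equation}\label{arec}
a_j=\pi_ja_{j-1}+i\tv_j\chi_j\beta_j .
\end{equation}

\section{Statistics for small, random mass perturbations}\label{sec4}

From now on $\mu_x=\sigma\eta_x$, where the $\eta_x$ are independent, identically distributed and bounded, with mean zero and variance one. Set
\[
\eps=\nu m_s\omega^2\sigma,\qquad \Lloc=\eps^{-2},\qquad N=\big\lfloor\exp(\eps^{-1/1000})\big\rfloor .
\]
Then $v_x=\eps\eta_x$, and $\Lloc$ is the localization length of \cite{GS}. The exponent in $N$ has not been optimized. In all statements, $\sigma$ is below a threshold that depends only on $\alpha_s,m_s,\omega$ and the law of $\eta_1$.

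\subsection{Moments, uniformly in the size of the patch}
For an integer $q\ge0$, define an operator on sequences $(f_p)_{p\ge0}$ by
\begin{equation}\label{Aq}
(\cA_qf)_p=(p+q)^2(f_{p+1}-f_p)+p^2(f_{p-1}-f_p)+\big[q(q-1)-\Lambda(2p+q)\big]f_p .
\end{equation}
This is a birth and death generator plus a potential that is bounded above. Let $\cK^q_t(p,p')$ be its Feynman--Kac kernel, and put
\[
\cM_{p,q}(t)=\cK^q_t(p,0),\qquad \cT(t)=\cM_{0,1}(t).
\]
For $q=0,1,2$, the functions $\cM_{p,q}$ are the limiting moments found in \cite{GS}. As $t\to\infty$, $\cM_{p,0}(t)$ tends to
\[
\cR_p=\Lambda\int_0^\infty\Big(\frac s{2+s}\Big)^pe^{-\Lambda s}ds,\qquad\text{and}\qquad 1-\cR_1=2\Lambda e^{2\Lambda}E_1(2\Lambda),
\]
where $E_1(x)=\int_1^\infty s^{-1}e^{-xs}ds$.

\begin{theorem}\label{thm1}
Let $k\ne\pi/2$. For all integers $p,q\ge0$ there is a constant $C_{p,q}$ such that
\begin{equation}\label{main1}
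\Big|\E\big[|R_L|^{2p}|T_L|^{2q}\big]-\cM_{p,q}(L/\Lloc)\Big|\le C_{p,q}\,\sigma
\end{equation}
for $1\le L\le N$. If $\eta_1$ has a bounded density, \eqref{main1} holds for every $L\ge1$.
\end{theorem}

The same rate follows for all moments of $\mathcal D_L$. With a bounded density, the limits $\sigma\to0$ and $L\to\infty$ may thus be taken in either order. The value $k=\pi/2$ is the band centre resonance of \cite{KW}, at which additional terms survive the averaging.

\subsection{Crossover of the mean transmittance}
An absolute error $O(\sigma)$ says nothing about the size of the transmittance once $\cT(L/\Lloc)\ll\sigma$. The next result has a relative error.

\begin{theorem}\label{thm2}
Let $k\neq\pi/2$ and $3k\pm k_b\notin2\pi\mathbb Z$. Uniformly in $1\le L\le N$,
\begin{equation}\label{main2}
\E|T_L|^2=\Big(1+O\Big(\frac1{|\ln\sigma|}\Big)\Big)\Big[\cT\Big(\frac L{\Lloc}\Big)+\frac{C_*}{(L+\Lloc)^3}\Big],
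\end{equation}
where
\[
C_*=|c_*|^2\Big(\frac{1-\cR_1}{\Lambda}\Big)^2=\frac{2\sin k_b\;e^{4\Lambda}E_1(2\Lambda)^2}{\pi\nu^2(m_s-\alpha_s)^4\omega^8}.
\]
\end{theorem}

The excluded frequencies are isolated, since $k$ and $k_b$ are analytic in $\omega$ and tend to zero with $\omega$. The constant $C_*$ depends neither on $\sigma$ nor on the law of $\eta_1$.

By Lemma~\ref{lemK} and Fekete's lemma, the rate $\gamma_*=-\lim_{t\to\infty}t^{-1}\ln\cT(t)$ exists and lies in $[\Lambda,1+\Lambda]$. For $L=\lfloor\theta\Lloc\ln\Lloc\rfloor$, formula \eqref{main2} gives
\[
\lim_{\sigma\to0}\frac{\E|T_L|^2}{\cT(L/\Lloc)}=\begin{cases}1,&0<\theta<3/\gamma_*,\\ +\infty,&\theta>3/\gamma_*.\end{cases}
\]
So the mean transmittance predicted by the diffusion limit is accurate up to the length $(3/\gamma_*)\Lloc\ln\Lloc$, and not beyond it.

\subsection{Long patches at fixed disorder}
The last result needs no restriction on resonances.

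\begin{theorem}\label{thm3}
Suppose that $\eta_1$ has a bounded density, and fix $\sigma$. As $L\to\infty$, the coefficient $R_L$ and the grazing amplitude $A_L=\cB^L(e^{-ik_b\cdot},e_+)$ converge in probability. The limit $A$ of $A_L$ is almost surely nonzero, and
\begin{equation}\label{main3}
L^{3/2}e^{i(k-k_b)(L+1)}\,T_L\longrightarrow-ic_*AA'\quad\text{in distribution},
\end{equation}
where $A'$ is an independent copy of $A$. Moreover $\sup_LL^{6/5}\,\E|T_L|^{4/5}<\infty$.
\end{theorem}

In particular $\ln|T_L|^2/\ln L\to-3$ in probability, so the exponential decay rate of the transmittance is zero.

\section{Proof (multiscale analysis)}\label{sec5}

Set
\[
\Theta=\eps^{-1/1000},\quad M=\Theta^6,\quad \ell=\lfloor\Theta^{-4}\eps^{-2}\rfloor,\quad t_j=\eps^2j,\quad \Omega(n)=(1+\eps^2n)^{-3/2}.
\]
Let $\cF_j$ be generated by $\eta_1,\dots,\eta_j$. A quantity indexed by $j$ is \emph{predictable} if it is $\cF_{j-1}$-measurable. This is the case for $\chi_j$, $P_j$, $r_j$ and $c_j(x)$.

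We call a quantity, or an event of that probability, \emph{negligible} if it is at most $N^Ce^{-\Theta^2}$. Since $\ln N\le\Theta$, a union of $N^C$ negligible events is negligible, and a negligible quantity is smaller than any fixed power of $1/N$.

We use the Azuma--Hoeffding inequality in the following form. Suppose that $X_j$ is $\cF_j$-measurable, $|X_j|\le B$, and $|\E[X_j|\cF_{j-1}]|\le C\eps B$. If $0\le n-m\le\ell$, then outside a negligible event
\begin{equation}\label{azuma}
\Big|\sum_{m<j\le n}X_j\Big|\le CB(\Theta\sqrt\ell+\eps\ell)\le\frac{CB}{\eps\Theta}.
\end{equation}

\subsection{Control of the continuous spectrum}\label{sec51}
Let $\tau$ be the first $j\in[1,N]$ at which the condition
\begin{equation}\label{H}
|c_j(x)|\le M\jp{x-j}^{-3/2}\quad\text{for all }x\in[j,N]
\end{equation}
fails, with $\tau=N+1$ if there is none. The event $\{j<\tau\}$ belongs to $\cF_{j-1}$. Whenever we apply \eqref{azuma}, the terms are multiplied by its indicator.

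\begin{lemma}\label{lem1}
For $j<\tau$ we have $|\chi_j|\le3$, $\sum_{l\le j}|c_l(j)|\le C$, and
\begin{gather}
P_j=1+r_j+O(\eps),\qquad c_j(j)=g(0)+O(\eps),\label{Pc}\\
\tv_j=v_j+v_j^2\big(i(1+r_j)-g(0)\big)+O(\eps^3).\label{tv}
\end{gather}
In case (b) we also have $|\psi_j|\le2$ and $|d_j|\le C\eps$.
\end{lemma}

\begin{proof}
Assume inductively that $|\chi_l|\le3$ and $|\tv_l|\le2|v_l|$ for $l<j$. Case (a) with $b=e_-$ and \eqref{H} give $|\chi_j|\le1+|\tR_{j-1}|+C\eps M\le3$. Then $|G^{j-1}(j,j)|\le3+M$, so $|\tv_j|\le2|v_j|$. This closes the induction.

By \eqref{volt}, for $j\le x\le N$,
\begin{equation}\label{cg}
c_j(x)-g(x-j)=-\sum_{l<j}\tv_lc_l(x)G^{l-1}(l,j)=O(\eps M^2).
\end{equation}
Together with \eqref{H} this gives
\[
\sum_{l\le j}|c_l(j)-g(j-l)|\le C\sum_{n\ge0}\min\big(\eps M^2,M\jp n^{-3/2}\big)\le C\eps^{1/3}M^{4/3}\le1 .
\]
Hence $\sum_{l\le j}|c_l(j)|\le C$, and $|G^{l-1}(l,j)|\le C$ for $l\le j$. Inserting these bounds in \eqref{sys} with $b=e_-$, and in \eqref{cg} with $x=j$, gives \eqref{Pc}. Since $G^{j-1}(j,j)=-iP_j+c_j(j)$, \eqref{tv} follows. In case (b), $|a_j|\le1$, and the last claim follows by the same induction.
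\end{proof}

The products $\Pi_{m,n}=\prod_{m<j\le n}\pi_j$ propagate solutions of \eqref{arec}. Radiation makes them decay.

\begin{lemma}\label{lem2}
Outside a negligible event, for all $0\le m\le n<\tau$,
\[
|\Pi_{m,n}|\le C\Theta^2e^{-c(t_n-t_m)},\qquad \Pi_{m,n}=1+O(\Theta^{-1})\quad\text{if }n-m\le\ell,
\]
and $1-\varrho_n\ge c\,\Theta^{-4}$ if $n\ge\ell$.
\end{lemma}

\begin{proof}
Apply \eqref{azuma} to $\ln\pi_j$ and to $\tR_j-\tR_{j-1}=i\tv_j\chi_j^2$. For $n-m\le\ell$ this gives $\Pi_{m,n}=1+O(\Theta^{-1})$ and $\tR_n-\tR_m=O(\Theta^{-1})$.

Put $\hat v_j=v_j/(1+v_jc_j(j))$ and $\delta_j=P_j-1-r_j$. Then $\pi_j=(1-i\hat v_jP_j)^{-1}$, $\tv_j=\pi_j\hat v_j$, and
\[
e^{2ikj}\tR_j=\pi_j\big(r_j+i\hat v_jP_j(1+\delta_j)\big).
\]
Taking squared moduli gives $1-\varrho_j=|\pi_j|^2(1-\varrho_{j-1}+\Xi_j)$, where
\[
\Xi_j=2|P_j|^2\Im\hat v_j-2\Re\big(i\hat v_jP_j(\delta_j\bar r_j-\bar\delta_j)\big)+|\hat v_jP_j|^2\big(1-|1+\delta_j|^2\big).
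\]
The quantity $\delta_j$ is predictable and $O(\eps)$, and $2\Im\hat v_j=\Lambda v_j^2+O(\eps^3)$. Therefore
\[
|\Xi_j|\le C\eps^2,\qquad \E[\Xi_j|\cF_{j-1}]=\Lambda\eps^2|1+r_j|^2+O(\eps^3).
\]
Consider a block $(m,m+\ell]$ with $m+\ell<\tau$. On it $\tR$ varies by $O(\Theta^{-1})$, and $e^{2ik}\neq1$. So
\[
\sum_j|1+r_j|^2\ge\sum_j(1+2\Re r_j)=\ell\big(1+O(\Theta^{-1})\big).
\]
Apply \eqref{azuma} to $\Xi_j-\Lambda\eps^2|1+r_j|^2$. With $\kappa=\Lambda\Theta^{-4}/8$ we obtain
\[
1-\varrho_{m+\ell}=|\Pi_{m,m+\ell}|^2\Big(1-\varrho_m+\sum_j|\Pi_{m,j-1}|^{-2}\Xi_j\Big)\ge|\Pi_{m,m+\ell}|^2(1-\varrho_m+4\kappa).
\]
This proves the lower bound on $1-\varrho_n$. Since $0\le\varrho_m\le1$, it also gives
\[
|\Pi_{m,m+\ell}|^2\le\frac1{1+2\kappa}\;\frac{1-\varrho_{m+\ell}+\kappa}{1-\varrho_m+\kappa}.
\]
Over consecutive blocks the second factor telescopes to at most $2/\kappa$. One incomplete block costs a constant factor. This proves the bound on $\Pi_{m,n}$.
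\end{proof}

\begin{lemma}\label{lem3}
Let $\Omega_*$ be either $\Omega$ or the constant $1$. Suppose that $a_{x_0-1}$ is $\cF_{x_0-1}$-measurable with $|a_{x_0-1}|\le1$, and that $b_j$ is predictable with $|b_j|\le\Omega_*(j-x_0)$. Outside a negligible event, the solution of \eqref{sys} satisfies
\[
|\psi_j|+|a_{j-1}|\le C\Theta^5\,\Omega_*(j-x_0)\qquad\text{for }x_0\le j\le\min(\tau,N).
\]
\end{lemma}

\begin{proof}
Let $\tau'$ be the first $j$ with $|\psi_j|>M\Omega_*(j-x_0)$. Splitting the sum at $n/2$ shows that $\sum_{0\le l<n}\Omega_*(l)\jp{n-l}^{-3/2}\le C\Omega_*(n)$. Hence for $j\le\min(\tau,\tau',N)$,
\[
|d_j|\le C\eps M^2\Omega_*(j-x_0),\qquad |\beta_j|\le2\Omega_*(j-x_0).
\]
For $n<\min(\tau,\tau')$, cut $[x_0,n]$ into consecutive blocks $(m,m']$ of length $\ell$, the last one possibly shorter. Since $\tv_j=\pi_j\hat v_j$, equation \eqref{arec} gives
\[
a_n=\Pi_{x_0-1,n}\,a_{x_0-1}+\sum_{(m,m']}\Pi_{m,n}\sum_{m<j\le m'}\frac{i\hat v_j\chi_j\beta_j}{\Pi_{m,j-1}} .
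\]
Multiply each inner term by the indicator of the predictable event $\{j<\min(\tau,\tau'),\ |\Pi_{m,j-1}|\ge1/2\}$. By Lemma~\ref{lem2} this changes nothing outside a negligible event. Then \eqref{azuma} bounds each inner sum by $C\Theta^{-1}\Omega_*(m+1-x_0)$.

A block has length comparable to $\Theta^{-4}$ in the variable $t$. Summing over blocks with Lemma~\ref{lem2} therefore gives $|a_n|\le C\Theta^{2-1+4}\Omega_*(n+1-x_0)$. This proves the claimed bound for $j\le\min(\tau,\tau',N)$. As $C\Theta^5<M$, the time $\tau'$ cannot occur at or before $\min(\tau,N)$.
\end{proof}

\begin{proposition}\label{propstab}
Outside a negligible event, $\tau=N+1$ and
\begin{equation}\label{good}
|G^n(x,y)|\le\eps^{-5}\jp{x-y}^{-3/2}\qquad\text{for }1\le x,y\le n\le N .
\end{equation}
\end{proposition}

\begin{proof}
For each pair $j\le x\le N$, apply Lemma~\ref{lem3} with $\Omega_*=1$ to case (a) with $b_l=g(x-l)1_{l\le j}$. This sequence is bounded by $C\jp{x-j}^{-3/2}$. If $\tau=j\le N$, we get $|c_j(x)|\le C\Theta^5\jp{x-j}^{-3/2}$ for all $x\in[j,N]$, which contradicts the failure of \eqref{H}.

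Next apply the lemma with $\Omega_*=\Omega$ to case (c), with the data multiplied by $M^{-1}1_{x<\tau}$. This gives $|G^{j-1}(j,x)|\le M^2\Omega(j-x)$ for $x\le j\le N$. For $x\le y\le n$, \eqref{rank1} gives
\[
G^n(x,y)=G^{y-1}(y,x)-\sum_{j=y}^n\tv_jG^{j-1}(j,x)G^{j-1}(j,y)=O\big(M^4\eps^{-1}\Omega(y-x)\big).
\]
Finally $\Omega(n)\le\eps^{-3}\jp n^{-3/2}$.
\end{proof}

\subsection{Averaging}\label{sec52}
For the rest of \S\ref{sec5} we assume $k\ne\pi/2$ and fix $L\le N$. We add to \eqref{H} the following predictable conditions:
\begin{itemize}
\item $|\psi_j|+|a_{j-1}|\le M\Omega(j-1)$ in case (b);
\item $|\psi_j|+|a_{j-1}|\le M\sup|b|$ in case (a), for the at most $2L$ deterministic sequences $b$ used in \S\ref{sec53}.
\end{itemize}
By Lemma~\ref{lem3}, the event $\{\tau\le N\}$ is still negligible. We then replace $\tv_j$ by $\tv_j1_{j<\tau}$ in \eqref{sys}. This alters the solutions only on a negligible event, and it freezes $\tR_j$ and $a_j$ from time $\tau$ on. The identities below hold on $\{j<\tau\}$. All the stopped quantities are bounded by a power of $1/\eps$, so the complement contributes negligible terms to expectations. We omit these terms.

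Write $z=e^{2ikj}$, $\tR=\tR_{j-1}$, $\varrho=|\tR|^2$ and $r=z\tR$. Define
\[
U=iv_j(1+r)-v_j^2(1+r)\big(1+r+ig(0)\big),\qquad V=\bar z(1+r)U .
\]
By Lemma~\ref{lem1},
\begin{equation}\label{incr}
\tR_j-\tR_{j-1}=V+\mathfrak e,\qquad a_j-a_{j-1}=(U+\mathfrak e')\big(a_{j-1}+e^{-ikj}\beta_j\big).
\end{equation}
Here $\mathfrak e$ and $\mathfrak e'$ are $O(\eps^2)$, and their conditional means are $O(\eps^3)$.

Up to $O(\eps^3)$, the first and second conditional moments of $U$ and $V$ equal $\eps^2$ times polynomials in $z^{-2},\dots,z^2$. The coefficients of $z^0$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|c@{\qquad}c|c}
U&-1-ig(0)&V&-(3+2ig(0))\tR\\
U^2&-1&V^2&-6\tR^2\\
|U|^2&1+\varrho&|V|^2&1+4\varrho+\varrho^2\\
UV&-3\tR&\bar UV&(2+\varrho)\tR
\end{array}
\end{equation}

\begin{proposition}\label{propA}
Let $Y\in[0,1]$ be $\cF_m$-measurable, fix $q\ge0$, and put $\mathsf m_p(j)=\E[Y\varrho_j^p|T_j|^{2q}]$. For $m\le n\le N$, up to negligible multiples of $\jp p^4$,
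\[
\mathsf m_p(n)=\big(\cK^q_{t_n-t_m}\mathsf m(m)\big)_p+O\big(\eps\jp p^4\,\E Y\big).
\]
\end{proposition}

\begin{proof}
In case (b), $\beta_j=-d_j$ is predictable and $O(\eps)$. Its contribution to \eqref{incr} is therefore of the same type as $\mathfrak e$. Expand $|\tR|^{2p}|T|^{2q}$ to second order on the product of the closed unit discs, where its third derivatives are $O(\jp p^3)$. By \eqref{table} and \eqref{Lambda}, the coefficient of $\eps^2z^0$ in its conditional increment is
\[
\Big[(p+q)^2\varrho^{p+1}+p^2\varrho^{p-1}-\big(2p^2+2pq+q+\Lambda(2p+q)\big)\varrho^p\Big]|T|^{2q}.
\]
This matches \eqref{Aq}. Hence
\begin{equation}\label{onestep}
\mathsf m(j)-\mathsf m(j-1)=\eps^2\cA_q\mathsf m(j-1)+\eps^2\sum_\zeta\zeta^jX^\zeta_j+O\big(\eps^3\jp p^3\E Y\big),
\end{equation}
where $\zeta$ runs over $e^{\pm2ik}$ and $e^{\pm4ik}$, none of which equals $1$. Each $X_j^\zeta$ is the expectation of $Y$ times a polynomial in $\tR_{j-1}$, $T_{j-1}$ and their conjugates. It satisfies
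\[
|X^\zeta_j|\le C\jp p^2\E Y,\qquad |X^\zeta_{j+1}-X^\zeta_j|\le C\eps\jp p^3\E Y .
\]
Introduce the corrected moments
\begin{equation}\label{corr}
\tilde{\mathsf m}(j)=\mathsf m(j)+\eps^2\sum_\zeta\frac{\zeta^{j+1}}{1-\zeta}X^\zeta_{j+1}.
\end{equation}
In the increment of $\tilde{\mathsf m}$, each oscillating term of \eqref{onestep} is replaced by $\eps^2\zeta^{j+1}(X^\zeta_{j+1}-X^\zeta_j)/(1-\zeta)$. Taylor's formula for $\cK^q_{\eps^2}$ then gives
\[
\tilde{\mathsf m}(j)=\cK^q_{\eps^2}\tilde{\mathsf m}(j-1)+O\big(\eps^3\jp p^4\E Y\big).
\]
When $q=0$, the error vanishes at $p=0$. Iterate this relation and use Lemma~\ref{lemK}(i). The errors add up to at most $C\eps^3\jp p^4\E Y\sum_je^{-\Lambda(t_n-t_j)/2}=O(\eps\jp p^4\E Y)$.
\end{proof}

Take $Y=1$ and $m=0$. Since $(|R_L|,|T_L|)$ and $(|\tR_L|,|T_L|)$ have the same law, this proves \eqref{main1} for $L\le N$.

For Theorem~\ref{thm2} we need a version with a source term and relative errors. Put
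\[
\cW(t)=\sum_p\cK^1_t(0,p)(\cR_p+\cR_{p+1}),\qquad \cI=\int_0^\infty\cW(t)\,dt=\frac{1-\cR_1}\Lambda .
\]
The last identity is Lemma~\ref{lemK}(iii).

\begin{proposition}\label{propB}
Assume the hypotheses of Theorem~\ref{thm2}. Let $a_j$ solve \eqref{arec} for $1\le j\le n\le N$, with $a_0$ deterministic and $\beta_j=\beta_j^0+\beta_j'$ predictable. Suppose that $a_j$, $\beta_j^0$ and $\beta_j'$ are bounded by a fixed power of $1/\eps$. Suppose also that, for some $m\ge0$, all the $\beta^0_j$ are $\cF_m$-measurable and vanish for $j\le m$. Set $\beta^0_{n+1}=e^{ik_b}\beta^0_n$, and let
\[
Z_j=\|a_{j-1}\|+\|\beta_j^0\|+\|\beta'_j\|,\qquad Z'_j=\|\beta'_j\|+\|\beta^0_{j+1}-e^{ik_b}\beta^0_j\| .
\]
Then
\begin{equation}\label{source}
\|a_n\|^2=|a_0|^2\cT(t_n)+\eps^2\sum_{j=1}^n\|\beta^0_j\|^2\,\cW(t_n-t_j)+O(\mathcal E),
\end{equation}
where
\begin{align*}
\mathcal E={}&\eps^2\sum_{j=1}^n\cT(t_n-t_j)\Big[\eps Z_j^2+Z_jZ'_j+Z_j'^2+e^{-2\Lambda(t_j-t_m)}\|\beta_j^0\|^2\Big]\\
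&+\eps^2\big(\cT(t_n)Z_1^2+Z_n^2\big)+N^{-10}.
\end{align*}
\end{proposition}

\begin{proof}
Repeat the preceding proof for $\mathsf m_p(j)=\E[\varrho_j^p|a_j|^2]$. The function $\varrho^p|a|^2$ is quadratic in $a$, so the Taylor remainder is now $O(\eps^3\jp p^3Z_j^2)$. By \eqref{incr}, two new terms appear in \eqref{onestep}:
\[
\eps^2\,\E\big[|\beta_j|^2|1+r_j|^2\varrho_{j-1}^p\big]\qquad\text{and}\qquad\eps^2\Re\sum_{h\in\{\pm1,\pm3\}}e^{ihkj}\,\E\big[\bar a_{j-1}\beta_jQ_{p,h}(\tR_{j-1})\big].
\]
Here $Q_{p,h}$ is a polynomial in $\tR$ and its conjugate. On the unit disc it is $O(\jp p)$, with gradient $O(\jp p^2)$. The values of $h$ arise because the coefficient of $\bar a_{j-1}e^{-ikj}\beta_j$ contains only the powers $z^{-1},\dots,z^2$.

Replacing $\beta_j$ by $\beta^0_j$ in these terms costs $O(\eps^2\jp pZ_jZ'_j)$. Now write $\beta^0_j$ as $e^{ik_bj}$ times $e^{-ik_bj}\beta^0_j$. The increment of the second factor has norm at most $Z'_j$. Also $e^{i(k_b+hk)}\ne1$, by hypothesis for $h=\pm3$ and because $0<k_b<k<\pi$ for $h=\pm1$.

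Thus every term other than $\cA_1\mathsf m(j-1)$ and $\mathsf s_p(j)=\E[|\beta_j^0|^2(1+\varrho_{j-1})\varrho_{j-1}^p]$ has the form $\zeta^jX_j^\zeta$, with $|\zeta|=1$, $\zeta\ne1$ and
\[
|X_j^\zeta|\le C\jp p^2Z_j^2,\qquad |X^\zeta_{j+1}-X^\zeta_j|\le C\jp p^3\big(\eps Z_j^2+Z_jZ_j'+Z_j'^2\big).
\]
The correction \eqref{corr} gives
\[
\tilde{\mathsf m}(j)=\cK^1_{\eps^2}\tilde{\mathsf m}(j-1)+\eps^2\mathsf s(j)+O\big(\eps^2\jp p^4(\eps Z_j^2+Z_jZ'_j+Z_j'^2)\big).
\]
Proposition~\ref{propA} with $q=0$ and $Y$ proportional to $|\beta^0_j|^2$, together with Lemma~\ref{lemK}(iii), gives
\[
\mathsf s_p(j)=\|\beta_j^0\|^2\Big(\cR_p+\cR_{p+1}+O\big(\eps\jp p^4+e^{-2\Lambda(t_j-t_m)}\big)\Big).
\]
Iterate, take the component $p=0$, and bound the errors by Lemma~\ref{lemK}(ii). The corrections at $j=0$ and $j=n$ produce the terms with $Z_1^2$ and $Z_n^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{sec53}
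Unless stated otherwise, $\psi_j$ and $d_j$ refer to case (b). Put
\[
\varsigma_j=(j+\eps^{-2})^{-3/2}=\eps^3\Omega(j),\qquad S_j=\cT(t_j)+\varsigma_j^2 .
\]
By Lemma~\ref{lemK}(ii), $S_l\le CS_j$ when $|j-l|\le\eps^{-2}$. The same lemma gives
\begin{equation}\label{conv}
\eps^2\sum_{j\le n}\cT(t_n-t_j)S_j\le t_n\cT(t_n)+C\varsigma_n^2\le C|\ln\eps|\,S_n .
\end{equation}
For the last step, note that $t\cT(t)\le C\eps^6(1+t)^{-3}$ when $t\ge C|\ln\eps|$.

\medskip\noindent\emph{Step 1: a first bound.}
Suppose that $\|\psi_l1_{l<\tau}\|\le B\,\Omega(l)$ for $m<l<j$, and that $\|\psi_l\|\le B'$ for $j-\eps^{-2}\le l<j$. Then
\begin{equation}\label{dest}
\Big\|\sum_{m<l<j}\tv_l\psi_lc_l(j)\Big\|\le CM(\eps B'+B\varsigma_j).
\end{equation}
Indeed, the terms with $j-l\le\eps^{-2}$ contribute at most $CM\eps B'$ by \eqref{H}. In the other terms $|c_l(j)|\le CM\eps^3\Omega(j-l)$ and $\tv_l=(v_l+O(\eps^2))1_{l<\tau}$. The parts containing $v_l$ are orthogonal, because $\psi_lc_l(j)1_{l<\tau}$ is predictable. These terms therefore contribute at most
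\[
CMB\eps^3\Big[\eps\Big(\sum_l\Omega(l)^2\Omega(j-l)^2\Big)^{1/2}+\eps^2\sum_l\Omega(l)\Omega(j-l)\Big]\le CMB\varsigma_j .
\]

Let $X=1+\max_{j\le L}(\|T_j\|^2+\|\psi_j\|^2)/S_j$. The definition of $\tau$ allows $B=CM$ in \eqref{dest}, so
\[
\|d_j\|\le CM\big(\eps\sqrt{XS_j}+M\varsigma_j\big).
\]
Apply Proposition~\ref{propB} with $\beta^0=0$ and $\beta'=-d$. Using \eqref{conv}, $|\ln\eps|\le M$ and $\|\psi_j\|\le\|T_{j-1}\|+\|d_j\|$, we get
\[
X\le CM\big(\eps MX+M^2\sqrt X+M^4\big).
\]
Hence $X\le CM^6$, and
\begin{equation}\label{first}
\|T_j\|+\|\psi_j\|\le CM^3\sqrt{S_j},\qquad \|d_j\|\le CM^4\big(\eps\sqrt{S_j}+\varsigma_j\big).
\end{equation}

\noindent\emph{Step 2: the case $\cT(t_L)\ge\eps^5$.}
Here $\varsigma_j^2\le\eps^6\le\eps\cT(t_j)$ for all $j\le L$. So $\|d_j\|\le CM^4\sqrt{\eps S_j}$. The same application of Proposition~\ref{propB} now gives $\|T_L\|^2=\cT(t_L)(1+O(\eps^{1/4}))$, which implies \eqref{main2}.

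\medskip\noindent\emph{Step 3: the source when $\cT(t_L)<\eps^5$.}
Now $t_L\ge c|\ln\eps|$. Let $m=\lfloor L/3\rfloor$. Lemma~\ref{lemK}(ii) gives $\cT(t_m)\le C\cT(t_L)^{1/3}\le C\eps^{5/3}$. Consequently
\begin{equation}\label{small}
\cT(t)\le C\eps^{5/6}e^{-\Lambda t/2}\quad(t\ge t_m),\qquad \sqrt{S_l}\le C\eps^{1/3}\Omega(l)\quad(l\ge m).
\end{equation}
Put $\beta^0_j=0$ for $j\le L-m$. For $L-m<j\le L$ put
\[
\beta_j^0=-\sum_{l\le m}\tv_l\psi_lc_l(j).
\]
Before stopping, this equals $-\cB^m(g(j-\cdot),e_+)$ by \eqref{rank1}. It is the field that the first third of the patch sends through the bulk to the site $j$.

Reverse the patch $[1,m]$. Before stopping, $|\beta^0_j|$ then has the same law as $|a_m|$ in case (a) with
\[
b(y)=g(j-m-1+y),\qquad 1\le y\le m .
\]
The stopped versions of both variables are bounded by $1$, so their second moments differ by a negligible amount. By Lemma~\ref{lemg},
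\begin{gather*}
|b(y)|^2=|c_*|^2L^{-3}\Big(1+O\Big(\frac{1+(L-j)+(m-y)}L\Big)\Big),\\
b(y+1)-e^{ik_b}b(y)=O(L^{-5/2}).
\end{gather*}
Apply Proposition~\ref{propB} to this system on $[1,m]$, taking the deterministic sequence $b$ as the main source. By the definition of $\tau$, we have $Z_y\le CML^{-3/2}$ and $Z'_y\le C\eps M^2L^{-3/2}$. The error is therefore $O(L^{-3}(\eps M^3+e^{-\Lambda t_m}))$. Since $\cW$ and $\cW'$ are $O(e^{-\Lambda t})$, we conclude that
\begin{equation}\label{beta}
\|\beta_j^0\|^2=|c_*|^2\,\cI\,L^{-3}\Big(1+O\Big(\frac{1+t_L-t_j}{|\ln\eps|}\Big)\Big),\qquad \|\beta_j^0\|^2\le CL^{-3}.
\end{equation}

\noindent\emph{Step 4: conclusion.}
Apply Proposition~\ref{propB} to $T_j$, with $n=L$, the source $\beta^0$ of Step 3, and $\beta'=-d-\beta^0$. By \eqref{first} and \eqref{beta}, $Z_j\le CM^4\sqrt{S_j}$. We estimate the errors in three ranges.

For $j>L-m$, the quantity $-\beta'_j$ is the sum in \eqref{dest}. By \eqref{first} and \eqref{small} we may take $B=CM^3\eps^{1/3}$ there, so $\|\beta'_j\|\le CM^4\eps^{1/3}\sqrt{S_j}$. If also $j<L$, then
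\[
\beta^0_{j+1}-e^{ik_b}\beta^0_j=-\sum_{l\le m}\tv_l\psi_l\,\psi_l[b'],\qquad b'=g(j+1-\cdot)-e^{ik_b}g(j-\cdot).
\]
On $[1,m]$ we have $b'=O(L^{-5/2})$. By the definition of $\tau$, this difference is at most $C\eps^{-1}M^2L^{-5/2}\le C\eps M^2\varsigma_j$. Thus $Z'_j\le CM^4\eps^{1/3}\sqrt{S_j}$ in this range.

For $j<L-m$ we have $Z'_j=\|d_j\|$, which is bounded in \eqref{first}. Moreover \eqref{small} gives
\[
\eps^2\sum_{j<L-m}\cT(t_L-t_j)\varsigma_j^2\le C\eps^{5/6}\varsigma_L^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{conv}, this range contributes $O(M^8|\ln\eps|\eps^{5/12}S_L)$ to $\mathcal E$.

The single index $j=L-m$ contributes $O(\eps^2M^8S_L)$.

The term of $\mathcal E$ containing $\|\beta_j^0\|^2$ is $O(e^{-2\Lambda t_L/3}L^{-3})$. Altogether $\mathcal E=O(S_L/|\ln\eps|)$. Finally, by \eqref{beta}, the sum in \eqref{source} equals $|c_*|^2\cI^2L^{-3}(1+O(1/|\ln\eps|))$. Since $L^{-3}=\varsigma_L^2(1+O(1/t_L))$, this proves \eqref{main2}. \qed

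\section{Proof (long patches)}\label{sec6}

In this section $\eta_1$ has a bounded density and $s=4/5$. We write $X\lesssim Y$ for $X\le\eps^{-C}Y$. We use repeatedly that $|\sum X_j|^s\le\sum|X_j|^s$, and that $\jp x^{-3s/2}=\jp x^{-6/5}$ is summable.

\subsection{Decay of fractional moments}
For an interval $J=[z_-,z_+]$, equations \eqref{G0} and \eqref{uG} give, for $x\in J$,
\begin{equation}\label{inc}
\begin{aligned}
u^J[g(\cdot-z)](x)&=g(x-z)-\sum_{y\in J}G^J(x,y)v_yg(y-z),\\
u^J[e_\pm](x)&=ie^{\pm ikz_\mp}\big(G^J(x,z_\mp)-u^J[g(\cdot-z_\mp)](x)\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{propF}
For every finite interval $I$ and all $x,y\in I$, we have $\E|G^I(x,y)|^s\lesssim\jp{x-y}^{-6/5}$.
\end{proposition}

\begin{proof}
Fix $y$. Put $u=G^I(\cdot,y)$, $F(x)=\E|u(x)|^s$ and $f=v1_Iu-1_y$, so that $u=-G^0f$. Let $h=\lceil\eps^{-30}\rceil$. Take $x\in I$ with $|x-y|>h$, and let $J=I\cap[x-h,x+h]=[z_-,z_+]$. On $J$,
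\begin{equation}\label{geo}
u=\mathsf a_+u^J[e_+]+\mathsf a_-u^J[e_-]-\sum_{z\in I\setminus J}f_z\,u^J[g(\cdot-z)],
\end{equation}
where $\mathsf a_+=i\sum_{z<z_-}e^{-ikz}f_z$ and $\mathsf a_-=i\sum_{z>z_+}e^{ikz}f_z$.

The amplitudes $\mathsf a_\pm$ can be read off near the ends of $J$. The function
\[
w=u+g*f=i\sum_ze^{ik|\cdot-z|}f_z
\]
has the form $\mathsf a_+e_++\mathsf a'e_-$ at the two sites $z_--1$ and $z_-$. Since $\sin k\ne0$,
\begin{equation}\label{twopt}
|\mathsf a_+|\le C\big(|w(z_--1)|+|w(z_-)|\big).
\end{equation}
If $z_-=\min I$, then $\mathsf a_+=0$. Otherwise $z_-=x-h$, and \eqref{twopt} gives
\[
|\mathsf a_+|\le C\sum_{z\in I}\jp{z-x+h}^{-3/2}\big(|u(z)|+1_y(z)\big).
\]
The same argument applies to $\mathsf a_-$.

Let $\mathcal G$ be the event that $G^J$ satisfies the bound in \eqref{good} on $J\times J$. It depends only on the variables in $J$. Its complement is negligible, by Proposition~\ref{propstab} and translation invariance. On $\mathcal G$, equations \eqref{inc} and \eqref{geo} give
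\begin{equation}\label{onG}
|u(x)|\le C\eps^{-5}\sum_{z\in I}(h+|x-z|)^{-3/2}\big(|u(z)|+1_y(z)\big).
\end{equation}

To treat the complement, replace the variables in $J$ by independent copies $v'_z$, and call the resulting Green's function $G'$. Then
\[
u(x)=G'(x,y)-\sum_{z\in J}G^I(x,z)(v_z-v'_z)G'(z,y).
\]
The function $G'$ has the law of $G^I$ and is independent of $(v_z)_{z\in J}$. Integrate first over these variables, using H\"older's inequality and Lemma~\ref{lemW} with exponent $9/10$. This gives
\[
\E\big[1_{\mathcal G^c}|u(x)|^s\big]\le C\eps^{-s}\,\Prob(\mathcal G^c)^{1/9}\sum_{z\in J}F(z).
\]
The prefactor is smaller than any power of $\eps$. Put $\varpi(n)=(h+|n|)^{-6/5}$. Combining the last bound with \eqref{onG}, we get
\[
F(x)\le C\eps^{-4}\sum_{z\in I}\varpi(x-z)\big(F(z)+1_y(z)\big),\qquad |x-y|>h .
\]
For $|x-y|\le h$, Lemma~\ref{lemW} gives $F(x)\le C\eps^{-s}$. Since $\varpi*\varpi\le Ch^{-1/5}\varpi$, the finite number $Q=\max_{x\in I}F(x)/\varpi(x-y)$ satisfies
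\[
Q\le C\eps^{-s}h^{6/5}+C\eps^{-4}(h^{-1/5}Q+1).
\]
As $\eps^{-4}h^{-1/5}\le\eps^2$, we conclude that $Q\lesssim1$.
\end{proof}

\subsection{The semi-infinite patch}
Now let $u=u^L[e_+]$, $f^L=v1_{[1,L]}u$, and
\[
w=u+g*f^L=e_++i\sum_ze^{ik|\cdot-z|}f^L_z .
\]
By Proposition~\ref{propF} and \eqref{inc},
\begin{equation}\label{decay}
\E|f_x^L|^s+\E|w(x)|^s\lesssim\jp x^{-6/5},\qquad1\le x\le L .
\end{equation}
Since $w(L)=e^{ikL}T_L$, we obtain
\begin{equation}\label{Tfrac}
\E|T_L|^s\lesssim L^{-6/5}.
\end{equation}

Let $n<L$. As in \eqref{geo}, on $[1,n]$ we have
\[
u-u^n[e_+]=\sum_{z>n}f^L_z\,u^n\big[ie^{ikz}e_--g(\cdot-z)\big].
\]
For $y\le n\le z$ we have $|g(y-z)|\le C\jp{n-y}^{-3/2}$. So \eqref{inc} gives
\[
\sum_x|f_x^L-f_x^n|\le CH\sum_{z>n}|f^L_z|,\qquad H=1+\sum_{x,y\in[1,n]}|G^n(x,y)|\jp{n-y}^{-3/2}.
\]
Proposition~\ref{propF} gives $\E H^s\lesssim1$. By \eqref{decay} and the Cauchy--Schwarz inequality,
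\begin{equation}\label{cauchy}
\E\Big(\sum_x|f^L_x-f^n_x|\Big)^{2/5}\lesssim n^{-1/10}\qquad\text{for all }L>n .
\end{equation}
Hence $R_L=i\hat f^L(-k)$ and $A_L=\hat f^L(k_b)$ converge in probability.

We can now finish the proof of Theorem~\ref{thm1}. Let $L>N$. If $q\ge1$, both terms in \eqref{main1} are $O(\eps)$, by \eqref{Tfrac} and Lemma~\ref{lemK}(i). If $q=0$, then \eqref{cauchy} and $|R_L|\le1$ give $\E|R_L-R_N|\lesssim N^{-1/10}$. Lemma~\ref{lemK}(iii) gives $|\cM_{p,0}(t_L)-\cM_{p,0}(t_N)|\le2e^{-2\Lambda t_N}$. Both bounds are $O(\eps)$, so \eqref{main1} follows from the case $L=N$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
It remains to prove \eqref{main3} and that $A\ne0$ almost surely.

\medskip\noindent\emph{The limit law.}
Here $\eps$ is fixed. We write $O_P$ and $o_P$ for orders in probability as $L\to\infty$. Put $n=\lfloor L/2\rfloor$, $J=[n+1,L]$ and $f'=v1_Ju^J[e_-]$. On $J$,
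\[
u=u^J\big[\mathsf a\,e_+-g*(f^L1_{[1,n]})\big],\qquad \mathsf a=1+i\sum_{z\le n}e^{-ikz}f^L_z .
\]
The symmetry of $\cB^J$ gives the exact formula
\begin{equation}\label{cut}
T_L=\mathsf a\,\big(1+i\cB^J(e_-,e_+)\big)-i\sum_{x\le n<y}f^L_x\,g(y-x)\,f'_y .
\end{equation}
By \eqref{twopt} at the sites $n,n+1$ and by \eqref{decay}, $\mathsf a=O_P(L^{-3/2})$. The factor multiplying $\mathsf a$ has the law of $T_{L-n}$. So by \eqref{Tfrac} the first term of \eqref{cut} is $O_P(L^{-3})$.

In the double sum, $|g(y-x)|\le C\jp{n-x}^{-3/4}\jp{y-n}^{-3/4}$. For $0\le h\le L/4$, \eqref{decay} gives
\[
\E\Big(\sum_{h<x\le n}|f^L_x|\jp{n-x}^{-3/4}\Big)^s\lesssim L^{-3/5}\jp h^{-1/5}.
\]
The mirror estimate holds for $f'$. Take $h=\lfloor L^{1/2}\rfloor$, and use these bounds both with this $h$ and with $h=0$. They show that the terms with $x>h$ or $y\le L-h$ contribute $o_P(L^{-3/2})$.

For the remaining terms, Lemma~\ref{lemg} gives $g(y-x)=c_*L^{-3/2}e^{ik_b(y-x)}+O(L^{-2})$. The $\ell^1$ norms of $f^L$ and $f'$ are $O_P(1)$. Using \eqref{decay} and \eqref{cauchy} once more, we find
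\[
L^{3/2}T_L=-ic_*\,A_n\sum_{y\in J}e^{ik_by}f'_y+o_P(1).
\]
The sum over $J$ is independent of $A_n$. The substitution $y=L+1-x$ shows that it has the law of $e^{i(k_b-k)(L+1)}A_{L-n}$. This proves \eqref{main3}.

\medskip\noindent\emph{The limit is nonzero with positive probability.}
By reversal, $|A_n|$ has the law of $|a_n|$ in case (a) with $b=e^{ik_b\cdot}$. By \S\ref{sec51}, outside a negligible event,
\[
|\beta_N|\ge\tfrac12,\qquad |\tv_N|\ge\tfrac12|v_N|,\qquad |\chi_N|\ge1-|\tR_{N-1}|-C\eps\ge c\,\Theta^{-4}.
\]
Then \eqref{arec} gives $|a_N|+2|a_{N-1}|\ge c\,\eps\,\Theta^{-4}|\eta_N|$. Hence $\Prob(|A_n|\ge\eps^2)\ge c$ for $n=N$ or for $n=N-1$. On the other hand, \eqref{cauchy} gives $\Prob(|A-A_n|\ge\eps^2)\lesssim N^{-1/10}$ for both values of $n$. Thus $\Prob(A\ne0)>0$.

\medskip\noindent\emph{A zero--one law.}
Choose a subsequence along which $A_L\to A$ almost surely. Fix $j$, and freeze all the variables except $v_j$. By Fubini's theorem we may assume that convergence holds for almost every $v_j$. The rank-one formula, applied at the site $j$, shows that
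\[
A_L=\frac{\mathsf p_Lv_j+\mathsf q_L}{\mathsf r_Lv_j+\mathsf s_L},\qquad|\mathsf r_L|+|\mathsf s_L|=1 .
\]
Suppose that $A=0$ on a set of values of $v_j$ of positive probability. Since $v_j$ has no atoms, $A_L\to0$ at two distinct values, and so $\mathsf p_L,\mathsf q_L\to0$. Along a further subsequence the denominator converges to a nonzero affine function. Therefore $A=0$ for almost every $v_j$.

It follows that, for each $j$, the indicator of $\{A=0\}$ is unchanged by averaging over $v_j$. It is then unchanged by averaging over any finite set of the variables. By Kolmogorov's zero--one law $\Prob(A=0)\in\{0,1\}$, and hence $\Prob(A=0)=0$. \qed

\section{Conclusion}
The diffusion limit of \cite{GS} describes the moments of the reflectance, transmittance and radiative loss with an error $O(\sigma)$ that does not grow with the patch. In relative terms, it describes the mean transmittance only up to the length $(3/\gamma_*)\Lloc\ln\Lloc$. Beyond that length the two ends of the patch communicate through grazing bulk waves, and the transmittance decays as $L^{-3}$.

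We have not proved that $L^3\,\E|T_L|^2$ stays bounded as $L\to\infty$ at fixed $\sigma$. For $L>N$, Theorem~\ref{thm3} gives the order $L^{-3}$ in probability. For the mean it gives only $\liminf L^3\,\E|T_L|^2>0$ and $\E|T_L|^2\le C_\sigma L^{-6/5}$. Closing this gap requires better control of rare resonances inside the patch. We have also not treated unbounded perturbations, or the form of the moment formulas at the excluded frequencies.

\appendix
\section{Estimates for the limiting moment equations}

\begin{lemma}\label{lemK}
Let $n,q\ge0$ be integers. The constants below may depend on them.
\begin{itemize}
\item[(i)] We have $\sum_{p'}\cK^q_t(p,p')\jp{p'}^n\le C\jp p^ne^{-\Lambda t/2}$, where the term $p'=0$ is omitted if $q=0$.
\item[(ii)] The function $\cT$ is nonincreasing, and
\begin{gather*}
e^{-(1+\Lambda)t}\le\cT(t)\le e^{-\Lambda t},\qquad \cT(t)\cT(t')\le\cT(t+t'),\\
\sum_p\cK^1_t(0,p)\jp p^n\le C\,\cT(t).
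\end{gather*}
\item[(iii)] We have $\sum_{p'\ge1}\cK^0_t(p,p')\le e^{-2\Lambda t}$ and $|\cK^0_t(p,0)-\cR_p|\le e^{-2\Lambda t}$. Moreover $|\cW(t)|+|\cW'(t)|\le Ce^{-\Lambda t}$ and $\int_0^\infty\cW=(1-\cR_1)/\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The birth and death part of \eqref{Aq} maps $\jp p^n$ to $O(\jp p^n)$. The process therefore does not explode and has finite moments. Hence $\partial_t\cK_t^qf=\cK^q_t\cA_qf$ for $f$ of polynomial growth. Also
\begin{equation}\label{lyap}
\cA_q\jp p^n\le(C-2\Lambda p)\jp p^n .
\end{equation}

(i) For $q\ge1$, put $h_p=\binom{p+q}q^{-1}$. A direct computation gives
\[
(\cA_qh)_p=-\Big(\frac q{p+q+1}+\Lambda(2p+q)\Big)h_p\le-\Lambda h_p .
\]
By \eqref{lyap}, the sequence $V=\jp p^n+C'h$ satisfies $\cA_qV\le-\frac\Lambda2V$ when $C'$ is large. This proves (i) for $q\ge1$. For $q=0$, the sequence $h=1_{p\ge1}$ satisfies $\cA_0h\le-2\Lambda h$, and we use $V=(\jp p^n+C')1_{p\ge1}$.

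(ii) The upper bound on $\cT$ follows from $\cA_1h\le-\Lambda h$. The lower bound is the contribution of the path that stays at $0$. Supermultiplicativity follows from the Chapman--Kolmogorov equation. The kernel $\cK^1_t$ is symmetric and substochastic, so it is a contraction of $\ell^2$. Thus $\cT(t)=\sum_p\cK^1_{t/2}(0,p)^2$ is nonincreasing.

For each $p$ we have $\cK^1_t(0,p)\cK^1_1(p,0)\le\cT(t+1)\le\cT(t)$, and $\cK^1_1(p,0)>0$. By \eqref{lyap}, the sum $Z(t)=\sum_p\cK^1_t(0,p)\jp p^n$ therefore satisfies $Z'\le-(2+\Lambda)Z+C\cT$. Integrate this inequality, and use $\cT(t')\le e^{(1+\Lambda)(t-t')}\cT(t)$ for $t'\le t$. This gives $Z\le C\cT$.

(iii) The first bound follows from $\cA_01_{p\ge1}\le-2\Lambda1_{p\ge1}$. Put $y_p=\cR_p-\cR_{p+1}$. An integration by parts gives $p(y_{p-1}-y_p)=2\Lambda\cR_p$ for $p\ge1$, that is, $\cA_0\cR=0$. So $\cK^0_t\cR=\cR$, and the second bound follows from the first and $\cR_0=1$. The same relation gives $(\cA_1y)_p=-\Lambda(\cR_p+\cR_{p+1})$. Hence $\Lambda\cW(t)=-\partial_t(\cK^1_ty)_0$, whose integral is $y_0=1-\cR_1$. The decay of $\cW$ and $\cW'$ follows from (ii).
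\end{proof}

\section{An a priori bound on fractional moments}

The following bound is standard \cite{AM}. We recall the proof by triangularization (see \cite{Stolz}), because our boundary operator is dissipative rather than self-adjoint.

\begin{lemma}\label{lemW}
Suppose that $\eta_1$ has a bounded density, and let $0<s<1$. For a finite set $J$ and $x,y\in J$, the average of $|G^J(x,y)|^s$ over $v_x$ and $v_y$ is at most $C_s\eps^{-s}$, whatever the values of the other variables.
\end{lemma}

\begin{proof}
On $J$ we have $G^J=(v+(G^0|_J)^{-1})^{-1}$. By \eqref{diss}, the matrix $(G^0|_J)^{-1}$ has positive imaginary part. If $x=y$, the Schur complement formula gives $G^J(x,x)=(v_x+B)^{-1}$ with $B$ independent of $v_x$, and the claim follows.

If $x\ne y$, write $v_x=\theta+\theta'$ and $v_y=\theta-\theta'$. The block of $G^J$ on $\{x,y\}$ is $(\theta+B)^{-1}$, where the $2\times2$ matrix $B$ does not depend on $\theta$ and $\Im B\ge0$. Bring $B$ to triangular form by a unitary change of basis, with eigenvalues $\zeta_1,\zeta_2$ and off-diagonal entry $\zeta_3$. The condition $\Im B\ge0$ gives $|\zeta_3|\le\Im\zeta_1+\Im\zeta_2$. Hence the operator norm of $(\theta+B)^{-1}$ is at most $2|\theta+\zeta_1|^{-1}+2|\theta+\zeta_2|^{-1}$. The pair $(\theta,\theta')$ has a density at most $C\eps^{-2}$, supported in a square of side $C\eps$. Integrating first in $\theta$ gives the result.
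\end{proof}

\end{document}
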